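\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{itemsep=2pt,topsep=2pt}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sp}{S^{d-1}}
\newcommand{\Wo}{\mathring{W}^1_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
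\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\nrm}[2]{\big\|#1\,\big|\,#2\big\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}

\title{The Poisson equation in Sobolev spaces\\ with mixed weights on arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find all parameters for which the Laplacian is an isomorphism between Sobolev spaces with mixed weights on a cone in $\R^d$. The cross-section may be any proper subdomain of the sphere, the integrability any $1<p<\infty$, and the smoothness any real number. The power of the distance to the vertex has to avoid Kondratiev's resonances. The power of the distance to the boundary has to lie in an open interval, whose endpoints are given by integrability exponents of local torsion functions. We compute this interval for convex, $C^1$ and three-dimensional polyhedral cones and, if $p=2$, for all Lipschitz cones. As an application we obtain a Fredholm criterion and an index formula on polygons and polyhedra.
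\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines all parameters for which the Poisson equation
\begin{equation}\label{eq:Poisson}
\Delta u=f\ \text{ on }\D,\qquad u=0\ \text{ on }\partial\D,
\end{equation}
is well posed in the Sobolev spaces with mixed weights $H^\gamma_{p,\Theta,\theta}(\D)$ on a cone
\begin{equation}\label{eq:D}
\D:=\D_\Omega:=\{r\omega\colon r>0,\ \omega\in\Omega\}\subset\R^d .
\end{equation}
Here $d\ge2$, and $\Omega\subsetneq\Sp$ is any non-empty, open and connected set. Let $\rho$ denote the distance to $\partial\D$ and $\rho_\circ$ the distance to the vertex. For $\gamma\in\N_0$ the $p$-th power of the norm of $H^\gamma_{p,\Theta,\theta}(\D)$ is equivalent to
\[
\sum_{|\alpha|\le\gamma}\int_\D\big|\rho^{|\alpha|}D^\alpha u\big|^p\rho_\circ^{\theta-d}\Big(\frac{\rho}{\rho_\circ}\Big)^{\Theta-d}\dd x .
\]
Well-posedness means that
\begin{equation}\label{eq:op}
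\Delta\colon H^{\gamma+2}_{p,\Theta-p,\theta-p}(\D)\to H^{\gamma}_{p,\Theta+p,\theta+p}(\D)
\end{equation}
is an isomorphism. Three lines of earlier work bear on this question.

\begin{itemize}
\item \emph{Weights at vertices and edges. } On smooth cones the theory of Kondratiev~\cite{Kon} gives solvability for all powers of $\rho_\circ$ outside a discrete set of resonances; see also~\cite{KMR}. The $L_p$-theory for polyhedral cones, with additional weights at the edges, can be found in~\cite{MR}.

\item \emph{Mixed weights on smooth cones. } The spaces above come from the study of stochastic and degenerate parabolic equations, see e.g.~\cite{KLS}. Cioica-Licht, Schneider and Weimar~\cite[Theorem~4.1]{CSW} proved that \eqref{eq:op} is an isomorphism on a planar angle of opening $\kappa<2\pi$ if $p=2$, $\gamma\in\N_0$, $1<\Theta<3$ and $|1-\theta/2|\notin\frac\pi\kappa\N$. Cioica-Licht, Lorist and Werner~\cite{CLW} extended this result to general $p$ and to cones in $\R^d$ with $C^2$ cross-section.

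\item \emph{Weights at rough boundaries. } For powers of $\rho$ alone, the range $d-1<\Theta<d-1+p$ goes back to Krylov~\cite{Kry} on the half-space and to Kim and Krylov~\cite{KK} on $C^1$ domains. On Lipschitz domains the range may be smaller~\cite{JK}. Sufficient conditions on rougher domains are due to Kim~\cite{Kim} and Seo~\cite{Seo} under Hardy's inequality, and to Barton, Mayboroda and Pacati~\cite{BMP} for Ahlfors regular boundaries. Seo's weights involve superharmonic functions and so are not restricted to powers of $\rho$.
\end{itemize}

The first two lines require a (piecewise) smooth cross-section. The third concerns the usual Green operator of the domain. On a cone this operator inverts~\eqref{eq:op} only when $\theta$ lies between the two central resonances.

We remove both restrictions and obtain a condition that is necessary as well as sufficient. Let $\Lambda_1\le\Lambda_2\le\dots$ be the Dirichlet eigenvalues of $\Omega$. Theorem~\ref{thm:main} states that, for every cone and all $1<p<\infty$ and $\gamma,\Theta,\theta\in\R$, the operator \eqref{eq:op} is an isomorphism if, and only if,
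\[
-\sigma_p<\frac{\Theta-d+2}{p}-1<\sigma_{p'}
\qquad\text{and}\qquad
\Big(\frac d2-\frac\theta p\Big)^2\neq\Lambda_n+\frac{(d-2)^2}{4}\quad\text{for all }n\in\N .
\]
For all other parameters it is not even a Fredholm operator. The number $\sigma_p$ measures how fast the solution of $-\Delta v=1$ in a small boundary ball decays at $\partial\D$, in the sense of $L_p$ (Definition~\ref{def:sigma}). It can often be computed by barriers. For example, if $p=2$, the range of $\Theta$ is exactly $(d-1,d+1)$ on every Lipschitz cone. Thus the theorem of~\cite{CSW} holds on all Lipschitz cones in all dimensions.

For sufficiency we solve the equation in the energy space by Kondratiev's separation of variables, and pass to weighted $L_p$-norms by a heat kernel estimate. The use of a single test function per ball is in the spirit of Sawyer's testing conditions~\cite{Saw}; a related reduction to boundary estimates for local solutions is due to Shen~\cite{Shen}. The difficulty in proving necessity is that the inverse of $-\Delta$ is not positive beyond the central resonances. Moreover, we do not know beforehand in which sense it respects the boundary condition. We average it along the rays, and use the Fredholm alternative on $\Omega$ to reach an operator which obeys a maximum principle.

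Section~\ref{sec:prelim} introduces the spaces and proves two pointwise estimates. Section~\ref{sec:sigma} studies the exponents $\sigma_p$. The main theorem is stated and proven in Section~\ref{sec:Poisson}, and Section~\ref{sec:bounded} applies it to bounded domains.

\subsubsection*{Notation}
Throughout, $1<p<\infty$ and $1/p+1/p'=1$. The symbol $A\lesssim B$ means $A\le CB$ with $C$ independent of the functions, points and radii involved, and $A\sim B$ means $A\lesssim B\lesssim A$. If $B=B(z,R)$ is a ball, then $aB:=B(z,aR)$. On any domain $\Oo\subsetneq\R^d$ we put $\rho:=\dist(\cdot,\partial\Oo)$, and $\Wo(\Oo)$ is the closure of $C_0^\infty(\Oo)$ in $W^1_2(\Oo)$. For an open set $\U\subset\R^d$ we say that $u$ \emph{vanishes on $\partial\Oo$ in $\U$} if $\zeta u\in\Wo(\Oo)$ for all $\zeta\in C_0^\infty(\U)$. The bracket $(f,g)$ denotes the bilinear pairing $\int fg$.

\section{Preliminaries}\label{sec:prelim}

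\subsection{The spaces \texorpdfstring{$H^\gamma_{p,\Theta,\theta}(\Oo)$}{with mixed weights}}

Let $\Oo\subsetneq\R^d$ be a domain. Let $(\xi_\nu)_{\nu\in\Z}$ be a smooth resolution of unity on $\Oo$ such that $\rho\sim e^\nu$ on the support of $\xi_\nu$ and $|D^\alpha\xi_\nu|\lesssim e^{-\nu|\alpha|}$. The space $H^\gamma_{p,\Theta}(\Oo)$ consists of the distributions $u$ on $\Oo$ with
\[
\nrm{u}{H^\gamma_{p,\Theta}(\Oo)}^p:=\sum_{\nu\in\Z}e^{\nu\Theta}\nrm{(\xi_\nu u)(e^\nu\cdot)}{H^\gamma_p(\R^d)}^p<\infty ,
\]
where $H^\gamma_p(\R^d)$ is the Bessel potential space. Given $z_1,\dots,z_l\in\partial\Oo$ and $\theta\in\R^l$, put
\[
m(x):=\prod_{i=1}^l|x-z_i|^{(\theta_i-\Theta)/p},\qquad
\nrm{u}{H^\gamma_{p,\Theta,\theta}(\Oo)}:=\nrm{mu}{H^\gamma_{p,\Theta}(\Oo)} .
\]
On a cone we always take $l=1$ and $z_1=0$. For planar angles this is the space of~\cite{CSW}, by \cite[Section~3.3]{CSW}. We write $L$ in place of $H^0$, and $\theta\pm p$ is understood componentwise.

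The following facts hold on every domain. For $m=1$ see~\cite{Lot} and \cite[Section~2.3]{CSW}; they carry over because $|D^\alpha m|\lesssim m\rho^{-|\alpha|}$.
\begin{itemize}
\item The spaces are reflexive, decrease as $\gamma$ grows, and contain $C_0^\infty(\Oo)$ densely. For $\gamma\in\N_0$ an equivalent norm is $(\sum_{|\alpha|\le\gamma}\int_\Oo|m\rho^{|\alpha|}D^\alpha u|^p\rho^{\Theta-d}\dd x)^{1/p}$.
\item The dual of $H^\gamma_{p,\Theta,\theta}$ is $H^{-\gamma}_{p',\Theta',\theta'}$, where $\Theta/p+\Theta'/p'=\theta_i/p+\theta_i'/p'=d$.
\item Smooth functions $a$ with $|D^\alpha a|\lesssim\rho^{-|\alpha|}$ for all $\alpha$ are multipliers, and first derivatives map $H^{\gamma+1}_{p,\Theta,\theta}$ to $H^\gamma_{p,\Theta+p,\theta+p}$. If $\psi\sim\rho$ is a regularized distance and $b\in\R$, then multiplication by $\psi^b$ is an isomorphism from $H^\gamma_{p,\Theta+bp,\theta+bp}$ onto $H^\gamma_{p,\Theta,\theta}$.
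\end{itemize}
We write $T$ for the operator \eqref{eq:op} on $\Oo$ with $\gamma=0$, and $T'$ for the same operator with the parameters $p',\Theta',\theta'$. The first part of the next lemma is Krylov's localization argument~\cite{Kry}.

\begin{lemma}\label{lem:lift}
Let $\Oo\subsetneq\R^d$ be a domain and let the parameters be arbitrary.
\begin{enumerate}
\item If $u\in H^{\gamma_0}_{p,\Theta-p,\theta-p}$ for some $\gamma_0\in\R$ and $\Delta u\in H^\gamma_{p,\Theta+p,\theta+p}$, then
\[
\nrm{u}{H^{\gamma+2}_{p,\Theta-p,\theta-p}}\lesssim\nrm{\Delta u}{H^\gamma_{p,\Theta+p,\theta+p}}+\nrm{u}{H^{\gamma_0}_{p,\Theta-p,\theta-p}}<\infty .
\]
\item If \eqref{eq:op} is a Fredholm operator on $\Oo$ for one $\gamma$, then it is so for all $\gamma$, with the same kernel and index.
\item $T$ is Fredholm (an isomorphism) if, and only if, $T'$ is. If $T$ and $T'$ are both surjective, or both bounded from below, then they are isomorphisms. If both ranges have finite codimension, then they are Fredholm.
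\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices, by iteration, to take $\gamma_0=\gamma+1$. Since $m\Delta m^{-1}-\Delta$ maps $H^{\gamma+1}_{p,\Theta-p}$ to $H^\gamma_{p,\Theta+p}$, we may assume $m=1$. Let $u_\nu:=(\xi_\nu u)(e^\nu\cdot)$. Leibniz' rule gives
\[
\nrm{(1-\Delta)u_\nu}{H^\gamma_p}\lesssim e^{2\nu}\nrm{(\xi_\nu\Delta u)(e^\nu\cdot)}{H^\gamma_p}+\sum_{|\mu-\nu|\le C}\nrm{u_\mu}{H^{\gamma+1}_p}.
\]
The left-hand side is the norm of $u_\nu$ in $H^{\gamma+2}_p$, and summation proves (i).

Suppose that the operator is Fredholm for $\gamma_0$, and let $\gamma>\gamma_0$. By (i), the kernel does not change, and the new range is the intersection of the old one with the dense subspace $H^\gamma_{p,\Theta+p,\theta+p}$. So it has the same codimension. The adjoint of \eqref{eq:op} is the operator \eqref{eq:op} with parameters $-\gamma-2,p',\Theta',\theta'$, and the same argument for the adjoint covers $\gamma<\gamma_0$. This proves (ii). By (i), the annihilator of $\ran T$ is $\ker T'$, and vice versa. Together with (ii) this gives (iii).
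\end{proof}

It is convenient to replace $\Theta$ by
\begin{equation}\label{eq:s}
s:=\frac{\Theta-d+2}{p}-1,\qquad\text{and to put}\qquad \|u\|_{p,s}:=\Big(\int_\Oo|\rho^su|^p\,\frac{\dd x}{\rho^2}\Big)^{1/p}.
\end{equation}
Then $\|u\|_{p,s}$ and $\|\rho^2f\|_{p,s}$ are norms on $L_{p,\Theta-p}(\Oo)$ and $L_{p,\Theta+p}(\Oo)$, respectively. The passage from $T$ to $T'$ changes the sign of $s$. By H\"older's inequality, $\int|fu|\le\|\rho^2f\|_{p,s}\|u\|_{p',-s}$.

\subsection{The cones \texorpdfstring{$\D=\D_\Omega$}{D}}

Let $\D$ be as in \eqref{eq:D}, and let $\Delta_\Omega$ be the Laplace--Beltrami operator on $\Omega$. The embedding $\Wo(\Omega)\hookrightarrow L_2(\Omega)$ is compact, whatever the boundary. So there is an orthonormal basis of real eigenfunctions $\phi_n\in\Wo(\Omega)$ with $-\Delta_\Omega\phi_n=\Lambda_n\phi_n$. We put
\[
\mu_n:=\sqrt{\Lambda_n+\tfrac{(d-2)^2}{4}},\qquad
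h_n^\pm(r\omega):=r^{1-d/2\pm\mu_n}\phi_n(\omega),\qquad
\beta:=\frac d2-\frac\theta p .
\]
The functions $h_n^\pm$ are harmonic in $\D$ and vanish on $\partial\D$ in $\R^d\setminus\{0\}$. We always have $\mu_1>0$, since for $d=2$ the set $\Omega$ is an arc of some length $\kappa\le2\pi$ and $\mu_n=n\pi/\kappa$. We call $\theta$ \emph{resonant} if $|\beta|=\mu_n$ for some $n$. The passage from $T$ to $T'$ changes the sign of $\beta$.

The function $\delta:=\rho/\rho_\circ\le1$ depends only on $\omega\in\Omega$, and it is comparable to $\dist(\omega,\Sp\setminus\Omega)$. Define
\[
[\phi]_{p,s}:=\Big(\int_\Omega|\delta^s\phi|^p\,\frac{\dd\omega}{\delta^2}\Big)^{1/p}.
\]
Let $X=X_{p,s}$ be the space with this norm, and let $Y$ be the space with norm $[\delta^2g]_{p,s}$. Then $X\hookrightarrow Y$. Under the substitution
\begin{equation}\label{eq:cyl}
U(t,\omega):=e^{(d-2)t/2}u(e^t\omega),\qquad F(t,\omega):=e^{(d+2)t/2}f(e^t\omega),
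\end{equation}
the equation $-\Delta u=f$ becomes
\[
PU:=\big(-\partial_t^2-\Delta_\Omega+\tfrac{(d-2)^2}{4}\big)U=F\quad\text{on }\R\times\Omega .
\]
Moreover, $(f,u)=(F,U)$ and
\begin{equation}\label{eq:cylnorm}
\nrm{u}{L_{p,\Theta-p,\theta-p}}\sim\nrm{e^{-\beta t}U}{L_p(\R;X)},\quad
\nrm{f}{L_{p,\Theta+p,\theta+p}}\sim\nrm{e^{-\beta t}F}{L_p(\R;Y)}.
\end{equation}

We shall also use cut-off functions $\eta_k\in C_0^\infty(\Omega)$, obtained by mollifying the indicator function of $\{\delta>2^{-k}\}$. They satisfy
\begin{equation}\label{eq:eta}
0\le\eta_k\le1,\qquad \eta_k=1\text{ on }\{\delta>2^{1-k}\},\qquad
\delta|\nabla\eta_k|+\delta^2|\Delta_\Omega\eta_k|\lesssim\one_{\{\delta\le2^{1-k}\}} .
\end{equation}

\subsection{Torsion functions and heat kernels}

Let $\Oo\subsetneq\R^d$ be a domain and let $B$ be a ball of radius $R$. The \emph{normalized torsion function} $V_B\in\Wo(2B\cap\Oo)$ is the weak solution of
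\[
-\Delta V_B=R^{-2}\quad\text{in }2B\cap\Oo .
\]
Exhausting $2B\cap\Oo$ from inside, one sees that $V_B$ lies below every non-negative classical supersolution of this equation. In particular, $0\le V_B\le1$. The next lemma shows that $V_B$ controls the boundary decay of all local solutions.

\begin{lemma}\label{lem:torsion}
Let $u$ vanish on $\partial\Oo$ in $4B$, and let $|\Delta u|\le M_0$ in $4B\cap\Oo$. Then
\[
|u|\lesssim\Big(R^2M_0+R^{-d}\int_{4B\cap\Oo}|u|\dd x\Big)V_B\quad\text{on }B\cap\Oo,
\]
with a constant that depends only on $d$.
\end{lemma}

\begin{proof}
We may assume that $u$ is real, and we extend it by zero. Test the equation with $\zeta u/\sqrt{u^2+\eps^2}$, where $0\le\zeta\in C_0^\infty(4B)$, and let $\eps\to0$. This gives Kato's inequality $\Delta|u|\ge-M_0$ in all of $4B$. By the mean value inequality, $M:=\sup_{3B}|u|$ is at most a constant times the bracket in the assertion. Fix $x_0\in B\cap\Oo$ and put
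\[
w:=|u|-R^2M_0V_B-M\big(R^{-2}|x-x_0|^2+2dV_B\big).
\]
This function is subharmonic in $B(x_0,R)\cap\Oo$, and its positive part belongs to $\Wo(B(x_0,R)\cap\Oo)$. Hence $w(x_0)\le0$.
\end{proof}

Let $k_\tau(x,y)$ be the kernel of the Dirichlet heat semigroup $e^{\tau\Delta}$ on $\Oo$. It is symmetric, non-negative and bounded by the Gauss kernel, see~\cite{Dav}.

\begin{lemma}\label{lem:heat}
There is $c>0$ such that, for all $x,y\in\Oo$ and all balls $B\ni x$, $B'\ni y$ of radius $R$,
\[
k_{R^2}(x,y)\lesssim R^{-d}\,V_B(x)\,V_{B'}(y)\,e^{-c|x-y|^2/R^2}.
\]
\end{lemma}

\begin{proof}
The semigroup maps $L_1$ to $L_2$, and $L_2$ to $L_\infty$, with norm $\lesssim\tau^{-d/4}$. With the spectral theorem this gives $|\partial_\tau^2k_\tau|\lesssim\tau^{-2-d/2}$. Taylor's formula with step $\tau e^{-|x-y|^2/(16\tau)}$ and the Gaussian bound then yield
\[
k_\tau(x,y)+\tau|\partial_\tau k_\tau(x,y)|\lesssim\tau^{-d/2}e^{-|x-y|^2/(16\tau)} .
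\]
Apply Lemma~\ref{lem:torsion} to $k_{R^2/2}(\cdot,y)\in\Wo(\Oo)$. We obtain $k_{R^2/2}(x,y)\lesssim R^{-d}V_B(x)e^{-c|x-y|^2/R^2}$. Symmetry and the semigroup property give the assertion, with a smaller $c$.
\end{proof}

\section{The boundary exponents \texorpdfstring{$\sigma_p$}{}}\label{sec:sigma}

\subsection{Definition and basic properties}

\begin{defi}\label{def:sigma}
For a ball $B=B(z,R)$ with $z\in\partial\Oo$ and for $\sigma\in\R$ let
\[
\cN_{p,\sigma}(B):=R^{2-d}\int_{B\cap\Oo}\Big(V_B\cdot\Big(\frac R\rho\Big)^{\sigma}\Big)^p\,\frac{\dd x}{\rho^2}.
\]
For $E\subset\R^d$ put
\[
\sigma_p(\Oo,E):=\sup\Big\{\sigma\in\R\colon\limsup_{R\to0}\ \sup_{z\in E\cap\partial\Oo}\cN_{p,\sigma}(B(z,R))<\infty\Big\}
\]
and, with $s$ as in \eqref{eq:s},
\[
J_p(\Oo,E):=\big\{\Theta\in\R\colon-\sigma_p(\Oo,E)<s<\sigma_{p'}(\Oo,E)\big\}.
\]
For a cone we write $\sigma_p:=\sigma_p(\D,\Sp)$ and
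\[
J_p(\D):=J_p(\D,\Sp)=\big(d-2+p-p\sigma_p,\ d-2+p+p\sigma_{p'}\big).
\]
\end{defi}

Since $\rho\le R$ on $B$, the quantity $\cN_{p,\sigma}(B)$ increases with $\sigma$. It is always bounded for $\sigma=-2/p$. It is invariant under dilations, so that $J_p(\D,E)=J_p(\D)$ for every annulus $E=\{a<|x|<b\}$ with $0<a<b<\infty$. Finally, $\Theta\in J_p(\Oo,E)$ if, and only if, $\Theta'\in J_{p'}(\Oo,E)$.

\subsection{A local estimate}

The following proposition takes the place of boundary regularity theory.

\begin{prop}\label{prop:local}
Let $\U\subset\R^d$ be open and bounded, let $K\subset\U$ be compact, and let $\Theta\in J_p(\Oo,\U)$. Assume that $u$ vanishes on $\partial\Oo$ in $\U$ and that $-\Delta u=f+g$ in $\U\cap\Oo$, where $f\in C_0^\infty(\Oo)$ is supported in $K$ and $g$ is bounded. Then
\[
\|\one_Ku\|_{p,s}\lesssim\|\rho^2f\|_{p,s}+\sup_{\U\cap\Oo}|g|+\int_{\U\cap\Oo}|u|\dd x .
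\]
\end{prop}

\begin{proof}
Choose $\sigma\ge-2/p$ and $\sigma'\ge-2/p'$ with $-\sigma<s<\sigma'$, and $R_0>0$, such that $\cN_{p,\sigma}$ and $\cN_{p',\sigma'}$ are bounded on the balls with centre in $\U\cap\partial\Oo$ and radius at most $R_0$. We may assume $6R_0<\dist(K,\partial\U)$. Put
\[
E_k:=\{x\in K\cap\Oo\colon2^k\le\rho(x)<2^{k+1}\},\qquad k\in\Z,
\]
and
\[
a(\eps):=\min\{\eps^\sigma,\eps^{-2/p}\},\qquad a'(\eps):=\min\{\eps^{\sigma'},\eps^{-2/p'}\}.
\]
For $R\le R_0$ tile $\R^d$ by cubes $Q$ of diameter $R/4$. For each $Q$ that meets $K\cap\Oo$ choose a ball $B_Q\supset Q$ of radius $R$, with centre on $\partial\Oo$ if $\dist(Q,\partial\Oo)\le R/2$. Then $4B_Q\subset\U$. Define $V_R:=V_{B_Q}$ on $Q$. We have
\begin{equation}\label{eq:layer}
\begin{aligned}
\|\one_{Q\cap E_k}V_R\|_{p,s}&\lesssim2^{ks}R^{(d-2)/p}a(2^k/R),\\
\|\one_{Q\cap E_k}V_R\|_{p',-s}&\lesssim2^{-ks}R^{(d-2)/p'}a'(2^k/R).
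\end{aligned}
\end{equation}
Indeed, the first bound with $\eps^{-2/p}$ in place of $a(\eps)$ follows from $V_R\le1$. The bound with $\eps^\sigma$ is the bound on $\cN_{p,\sigma}(B_Q)$ if $\dist(Q,\partial\Oo)\le R/2$. Otherwise $Q\cap E_k$ is empty unless $2^k>R/4$, and then it follows from the previous bound. The second line is proven in the same way.

\emph{Step 1. } Let $f=0$. As $-\sigma<s<\sigma'$, summation of \eqref{eq:layer} gives
\begin{equation}\label{eq:V}
\|\one_KV_{R_0}\|_{p,s}+\|\one_KV_{R_0}\|_{p',-s}<\infty .
\end{equation}
So the assertion follows from Lemma~\ref{lem:torsion}, both for $(p,s)$ and for $(p',-s)$.

\emph{Step 2. } Let $S:=\int_0^{R_0^2}e^{\tau\Delta}\dd\tau$. We claim that $\|\one_KSf\|_{p,s}\lesssim\|\rho^2f\|_{p,s}$. Let $h$ be supported in $K$, and put $f_j:=\one_{E_j}|f|$ and $h_k:=\one_{E_k}|h|$. We apply Lemma~\ref{lem:heat}, and then H\"older's inequality and \eqref{eq:layer} on each pair of cubes. Half of the Gaussian factor suffices to sum over the pairs by Young's inequality. The result is
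\[
(h_k,e^{R^2\Delta}f_j)\lesssim R^{-2}\,2^{(k-j)s}A_{jk}(R)\,\|\rho^2f_j\|_{p,s}\|\rho^2h_k\|_{p',-s},
\]
where
\[
A_{jk}(R):=a(2^k/R)\,a'(2^j/R)\exp\Big(-\frac{c\dist(E_j,E_k)^2}{2R^2}\Big).
\]
For $k\le j$ we have
\[
\int_0^\infty A_{jk}(R)\,\frac{\dd R}{R}\lesssim2^{(k-j)\sigma}.
\]
For the part $R\ge2^j$, use $A_{jk}\le(2^k/R)^\sigma(2^j/R)^{\sigma'}$ and $\sigma+\sigma'>0$. For $R<2^j$, use $A_{jk}\lesssim(R/2^j)^2$ if $k\ge j-1$, and $A_{jk}\le(2^k/R)^\sigma\exp(-c\,4^j/(8R^2))$ if $k\le j-2$. Symmetrically, the integral is $\lesssim2^{(j-k)\sigma'}$ for $j\le k$. Hence
\[
(h_k,Sf_j)\lesssim2^{-\eps|j-k|}\|\rho^2f_j\|_{p,s}\|\rho^2h_k\|_{p',-s},\qquad\eps:=\min\{s+\sigma,\sigma'-s\}>0 .
\]
Summation and duality prove the claim.

\emph{Step 3. } The function $u-Sf$ vanishes on $\partial\Oo$ in $\U$, and $-\Delta(u-Sf)=g+e^{R_0^2\Delta}f$. By Lemma~\ref{lem:heat} and \eqref{eq:V},
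\[
\sup|e^{R_0^2\Delta}f|\lesssim\int|f|V_{R_0}\dd x\lesssim\|\rho^2f\|_{p,s}.
\]
Next, $w:=S\one_{\U\cap\Oo}\in\Wo(\Oo)$ satisfies $|\Delta w|\le1$. Step~1 shows that $\|\one_Kw\|_{p',-s}<\infty$, and thus
\[
\int_{\U\cap\Oo}|Sf|\dd x\le\int|f|\,w\dd x\lesssim\|\rho^2f\|_{p,s}.
\]
Now apply Step~1 to $u-Sf$ and Step~2 to $Sf$.
\end{proof}

\subsection{The exponents of some classes of cones}

We call $\D$ a Lipschitz (or $C^1$) cone if, near each boundary point other than the vertex, it is the region above the graph of a Lipschitz (or $C^1$) function.

\begin{prop}\label{prop:examples}
Let $\D$ be a cone as in \eqref{eq:D}.
\begin{enumerate}
\item If $\D$ is Lipschitz, then $\sigma_p=1/p'$ for $p\le2$, and $1/p\le\sigma_p\le1/p'$ for $p\ge2$.
\item If $\D$ is convex or $C^1$, or if $d=2$, then $\sigma_p=1/p'$.
\item If $\D\subset\R^3$ is a Lipschitz polyhedral cone with largest dihedral angle $\kappa$, then $\sigma_p=\min\{1/p',\pi/\kappa\}$.
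\item If $\R^d\setminus\D$ is a subspace of codimension $k\in\{2,\dots,d-1\}$, then $\sigma_p=(k-2)/p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B=B(z,R)$ with $z\in\partial\D$, $|z|=1$ and $R$ small.

(i) We use the translation argument of Savar\'e~\cite{Sav}. Rescale $B$ to radius one. In $2B$ the domain then coincides with an epigraph $\mathcal G=\{x_d>\varphi(x')\}$, and the Lipschitz constant of $\varphi$ is bounded independently of $B$. Let $w:=\chi V_B$, where $\chi\in C_0^\infty(2B)$ equals one on $B$. Then $w\in\Wo(\mathcal G)$, and $f:=-\Delta w$ and $\nabla w$ are bounded in $L_2(\mathcal G)$. For $0<h<1$ the translate $w_h:=w(\cdot-he_d)$ also belongs to $\Wo(\mathcal G)$, so that
\[
\|\nabla(w-w_h)\|_{L_2}^2=2(\nabla w,\nabla(w-w_h))=2(f,w-w_h)\lesssim h .
\]
On $\Sigma_h:=\{0<x_d-\varphi(x')<h\}$ we have $w_h=0$. Hence $\int_{\Sigma_h}w^2\le h^2\int_{\Sigma_h}|\partial_dw|^2\lesssim h^3$. For $p\le2$ H\"older's inequality gives $\int_{B\cap\Sigma_h}V_B^p\lesssim h^{p+1}$. For $p\ge2$ this integral is $\lesssim h^3$, because $V_B\le1$. Summation over dyadic $h$ proves both lower bounds.

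Suppose that $\cN_{p,\sigma}(B)<\infty$ for some $\sigma>1/p'$. Then $\rho^{-2}V_B\in L_1(B\cap\D)$ by H\"older's inequality. Test the equation for $V_B$ with $\zeta(x)\eta_k(x/|x|)$, where $\zeta\in C_0^\infty(B)$, and use \eqref{eq:eta}. It follows that $V_B$, extended by zero, solves $-\Delta V_B=R^{-2}\one_\D$ in all of $B$. So it is a non-negative superharmonic function that vanishes on an open subset of $B$ but not identically. This is impossible, and therefore $\sigma_p\le1/p'$.

(ii) Let $0<\alpha<1$ and let $\eps>0$ be small. Let $x_0\in B\cap\D$, let $z_0$ be a nearest boundary point, and put $y(x):=(x-z_0)\cdot(x_0-z_0)/|x_0-z_0|$. If $\D$ is convex, or if it is $C^1$ and $R$ is small enough, then $y\ge-\eps|x-z_0|/2$ on $2B\cap\D$. On this set $\ell:=y+\eps|x-z_0|$ satisfies $0<\ell\le8R$, $|\nabla\ell|\ge1-\eps$ and $\ell\Delta\ell\le2(d-1)\eps$. Thus
\[
-\Delta\ell^\alpha=\alpha\ell^{\alpha-2}\big((1-\alpha)|\nabla\ell|^2-\ell\Delta\ell\big)\gtrsim R^{\alpha-2}.
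\]
Comparison gives $V_B(x_0)\lesssim(\rho(x_0)/R)^\alpha$, and so $\sigma_p\ge\alpha-1/p$. Let $\alpha\to1$ and use the upper bound from (i). If $d=2$, then $2B\cap\D$ consists of one or two half discs, so that $\sigma_p$ is the same as for the half-plane.

(iii) Let $\sigma<\min\{1/p',\pi/\kappa\}$ and choose $\alpha$ with $\max\{\sigma,0\}<\alpha<\min\{1,\pi/\kappa\}$. There is $C$ such that $2B\cap\D$ is a half ball whenever $z$ has distance at least $CR$ from the edges. In that case $V_B\lesssim\rho/R$ on $B$. Otherwise let $(r,\varphi)$ be polar coordinates around the nearby edge, whose angle is $\kappa_0\le\kappa$. The function
\[
w:=r^\alpha\big(\cos(\alpha(\varphi-\kappa_0/2))-\cos(\alpha\kappa_0/2)\big)\sim r^{\alpha-1}\rho
\]
satisfies $-\Delta w=\alpha^2\cos(\alpha\kappa_0/2)r^{\alpha-2}\gtrsim R^{\alpha-2}$ on $2B\cap\D$. Hence $V_B\lesssim R^{-\alpha}r^{\alpha-1}\rho$. In both cases $\cN_{p,\sigma}(B)\lesssim1$. Conversely, let $z$ lie on an edge of angle $\kappa$. Lemma~\ref{lem:torsion} gives $V_B\gtrsim(r/R)^{\pi/\kappa}\sin(\pi\varphi/\kappa)$ on $B\cap\D$. So $\cN_{p,\sigma}(B)=\infty$ unless $\sigma<\min\{1/p',\pi/\kappa\}$.

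(iv) The subspace has capacity zero. Hence $V_B$ is the torsion function of the whole ball $2B$, and $V_B\sim1$ on $B$. Thus $\cN_{p,\sigma}$ is bounded precisely when $2+\sigma p<k$.
\end{proof}

\section{The Poisson equation in \texorpdfstring{$H^\gamma_{p,\Theta,\theta}(\D)$}{spaces with mixed weights}}\label{sec:Poisson}

We can now state the main theorem. It makes no assumption on $\partial\Omega$.

\begin{theorem}\label{thm:main}
Let $\D\subset\R^d$ be any cone of the form \eqref{eq:D}, let $1<p<\infty$, and let $\gamma,\Theta,\theta\in\R$.
\begin{enumerate}
\item \textup{Existence and uniqueness.} The following assertions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $f\in H^\gamma_{p,\Theta+p,\theta+p}(\D)$ there is a unique $u\in H^{\gamma+2}_{p,\Theta-p,\theta-p}(\D)$ with $\Delta u=f$.
\item The operator \eqref{eq:op} is Fredholm.
\item $\Theta\in J_p(\D)$ and $|d/2-\theta/p|\notin\{\mu_n\colon n\in\N\}$.
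\end{enumerate}
In this case $\nrm{u}{H^{\gamma+2}_{p,\Theta-p,\theta-p}(\D)}\sim\nrm{f}{H^\gamma_{p,\Theta+p,\theta+p}(\D)}$.

\item \textup{Lifting.} Let $\Theta\in J_p(\D)$, with $\theta$ arbitrary. If $u\in H^{\gamma+1}_{p,\Theta-p,\theta-p}(\D)$ and $f:=\Delta u\in H^\gamma_{p,\Theta+p,\theta+p}(\D)$, then
\[
\nrm{u}{H^{\gamma+2}_{p,\Theta-p,\theta-p}(\D)}\lesssim\nrm{f}{H^\gamma_{p,\Theta+p,\theta+p}(\D)}+\nrm{u}{H^{\gamma+1}_{p,\Theta,\theta-p}(\D)} .
\]

\item \textup{Asymptotics.} Let $\Theta\in J_p(\D)$, let $\theta_0>\theta_1$ be non-resonant, and put $\beta_i:=d/2-\theta_i/p$. If $f\in L_{p,\Theta+p,\theta_i+p}(\D)$ for $i=0,1$, then the corresponding solutions $u_0,u_1$ satisfy
\[
u_1-u_0=\sum_{\beta_0<\mu_n<\beta_1}\frac{(f,h_n^-)}{2\mu_n}\,h_n^+-\sum_{\beta_0<-\mu_n<\beta_1}\frac{(f,h_n^+)}{2\mu_n}\,h_n^- .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We add four comments.
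\begin{enumerate}
\item By Proposition~\ref{prop:examples}, the interval $J_p(\D)$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Cone & $J_p(\D)$\\\hline
planar, convex or $C^1$ & $(d-1,\ d-1+p)$\\
Lipschitz, $p=2$ & $(d-1,\ d+1)$\\
Lipschitz, $p>2$ & $(a,\ d-1+p)$ with $d-1\le a\le d-3+p$\\
Lipschitz, $p<2$ & $(d-1,\ b)$ with $d-3+2p\le b\le d-1+p$\\
polyhedral in $\R^3$ & $(2,\ 2+p)\cap(1+p-p\pi/\kappa,\ 1+p+p\pi/\kappa)$\\
$\R^d\setminus\R^{d-k}$, $2\le k<d$ & $(d+p-k,\ d+(k-1)p-k)$
\end{tabular}
\end{center}
The polyhedral case shows that $a$ and $b$ depend on the cone. The last interval is empty for $k=2$.
\item For $d=2$ and $\gamma\in\N_0$, part~(ii) and the case $p=2$ of the implication (c)$\Rightarrow$(a) are \cite[Theorem~4.1]{CSW}.
\item For $f\in C_0^\infty(\D)$, the solution constructed below vanishes on $\partial\D$ in $\R^d\setminus\{0\}$. All other solutions are limits of these. In this sense they solve the Dirichlet problem \eqref{eq:Poisson}.
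\item The inverse of $-\Delta$ is not positive if $|\beta|>\mu_1$, because the kernel $g_1$ in \eqref{eq:g} below is then non-positive.
\end{enumerate}
\end{remark}

By Lemma~\ref{lem:lift}(ii), it is enough to prove part~(i) for $\gamma=0$, that is, for the operator $T$. We work on the cylinder $\R\times\Omega$ by means of \eqref{eq:cyl} and \eqref{eq:cylnorm}.

\subsection{Sufficiency of the conditions}

Let $\Theta\in J_p(\D)$, let $m\in\R$ and $a>0$, and put $I:=(m-a,m+a)$ and $I^*:=(m-a-1,m+a+1)$. Suppose that $U$ vanishes on the lateral boundary and that $PU=F+H$ on $I^*\times\Omega$, where $F\in C_0^\infty(I\times\Omega)$ and $H$ is bounded. Proposition~\ref{prop:local} for annuli and a dilation give
\begin{equation}\label{eq:loc}
\nrm{U}{L_p(I;X)}\lesssim\nrm{F}{L_p(\R;Y)}+\sup_{I^*\times\Omega}|H|+\nrm{U}{L_1(I^*\times\Omega)},
\end{equation}
uniformly in $m$. The same holds with $(p',-s)$ in place of $(p,s)$. Taking $U=e^{\mu_nt}\phi_n$ we see that
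\begin{equation}\label{eq:phi}
[\phi_n]_{p,s}+[\phi_n]_{p',-s}<\infty,\qquad n\in\N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), (c)$\Rightarrow$(a)]
\emph{Step 1. } We construct solutions of locally finite energy. Let
\begin{equation}\label{eq:g}
g_n(t):=g_{n,\beta}(t):=\frac1{2\mu_n}\Big(e^{-\mu_n|t|}-\one_{\{\beta>\mu_n\}}e^{\mu_nt}-\one_{\{\beta<-\mu_n\}}e^{-\mu_nt}\Big).
\end{equation}
This is a fundamental solution of $-\partial_t^2+\mu_n^2$. It vanishes for $t<0$ if $\beta>\mu_n$, and for $t>0$ if $\beta<-\mu_n$. Since $\eps:=\min_n\big|\mu_n-|\beta|\big|>0$, we have, uniformly in $n$,
\[
\mu_n|g_n(t)|+|g_n'(t)|\lesssim e^{\beta t-\eps|t|}.
\]
For $F\in L_2(\R\times\Omega)$ with bounded support put
\[
\cR_\beta F:=\sum_{n\in\N}(g_n*F_n)\,\phi_n,\qquad F_n(t):=(F(t,\cdot),\phi_n).
\]
Let $I_m:=(m-1,m+1)$. If $F$ is supported in $\overline{I_m}\times\Omega$, then the Cauchy--Schwarz and Parseval relations give
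\begin{equation}\label{eq:energy}
\nrm{\cR_\beta F(t)}{\Wo(\Omega)}+\nrm{\partial_t\cR_\beta F(t)}{L_2(\Omega)}\lesssim e^{\beta(t-m)-\eps|t-m|}\nrm{F}{L_2(\R\times\Omega)}.
\end{equation}
So $\cR_\beta F$ vanishes on the lateral boundary and solves $P\cR_\beta F=F$. Since $g_{n,\beta}(t)=g_{n,-\beta}(-t)$, we also have $(\cR_\beta F,H)=(F,\cR_{-\beta}H)$.

\emph{Step 2. } Let $F\in C_0^\infty(I_0\times\Omega)$ and $m\in\Z$. We claim that
\begin{equation}\label{eq:offdiag}
\nrm{\cR_\beta F}{L_p(I_m;X)}\lesssim e^{\beta m-\eps|m|}\nrm{F}{L_p(\R;Y)} .
\end{equation}
Let $|H|\le\one_{I_m\times\Omega}$. By \eqref{eq:energy} for $-\beta$ and \eqref{eq:loc} for $(p',-s)$,
\[
\nrm{\cR_{-\beta}H}{L_{p'}(I_0;X_{p',-s})}\lesssim\one_{\{|m|\le2\}}+\nrm{\cR_{-\beta}H}{L_1((-2,2)\times\Omega)}\lesssim e^{\beta m-\eps|m|}.
\]
Pairing with $F$ and taking the supremum over $H$ gives
\[
\nrm{\cR_\beta F}{L_1(I_m\times\Omega)}\lesssim e^{\beta m-\eps|m|}\nrm{F}{L_p(\R;Y)} .
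\]
Now \eqref{eq:offdiag} follows from \eqref{eq:loc}. For $|m|\ge3$ we take $I=I_m$, so that $P\cR_\beta F=0$ on $I^*\times\Omega$. For $|m|\le2$ we take $I=(-3,3)$.

\emph{Step 3. } Decompose an arbitrary $F\in C_0^\infty(\R\times\Omega)$ by a resolution of unity subordinate to the intervals $I_m$. The translates of \eqref{eq:offdiag} and Young's inequality on $\Z$ yield
\[
\nrm{e^{-\beta t}\cR_\beta F}{L_p(\R;X)}\lesssim\nrm{e^{-\beta t}F}{L_p(\R;Y)} .
\]
By Lemma~\ref{lem:lift}(i) and density, $T$ is surjective. Condition~(c) holds for the dual parameters too, so $T'$ is surjective as well. By Lemma~\ref{lem:lift}(iii), $T$ is an isomorphism.
\end{proof}

\subsection{Necessity of the conditions}

Let $\mathcal L:=1-\Delta_\Omega$, and let $G\colon L_2(\Omega)\to\Wo(\Omega)$ be its inverse under Dirichlet conditions. The operator $G$ has a non-negative symmetric kernel. For $0\le g\in C_0^\infty(\Omega)$, the function $Gg$ is the smallest non-negative solution of $\mathcal L\phi=g$.

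\begin{lemma}\label{lem:cross}
If $T$ is an isomorphism, then for all measurable $g,h\ge0$ on $\Omega$
\begin{equation}\label{eq:G}
(Gg,h)\lesssim[\delta^2g]_{p,s}\,[\delta^2h]_{p',-s}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:G} does not change if $(p,s)$ is replaced by $(p',-s)$. Passing to $T'$ if necessary, we may therefore assume that $s\le0$.

\emph{Step 1. } Put $c:=1+\beta^2-(d-2)^2/4$. We construct a bounded linear operator $A\colon Y\to X$ with $(\mathcal L-c)Ag=g$ in the sense of distributions. Let $g\in Y$ and $N\ge1$. Use $T^{-1}$ to solve $PU=e^{\beta t}\one_{(0,N)}(t)g$, and put $W:=e^{-\beta t}U$. Then
\[
(-\partial_t^2-2\beta\partial_t+\mathcal L-c)W=\one_{(0,N)}\,g,\qquad\nrm{W}{L_p(\R;X)}\lesssim N^{1/p}\nrm{g}{Y}.
\]
Fix $\chi\in C_0^\infty((0,1))$ with integral one. Let $\chi_N:=N^{-1}\chi(\cdot/N)$ and $A_Ng:=\int\chi_NW\dd t$. Then $A_N\colon Y\to X$ is bounded, and
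\[
(\mathcal L-c)A_Ng=g+E_Ng,\qquad E_Ng:=\int(\chi_N''-2\beta\chi_N')W\dd t .
\]
By H\"older's inequality, $\nrm{E_Ng}{Y}\le\nrm{E_Ng}{X}\lesssim N^{-1}\nrm{g}{Y}$. For large $N$ we may take $A:=A_N(1+E_N)^{-1}$.

\emph{Step 2. } We prove a maximum principle: if $\phi\in X$ is real and smooth and $\mathcal L\phi\ge0$, then $\phi\ge0$. Let $w:=(\phi_-)^p$. The function $\lambda\mapsto(\lambda_-)^p$ is convex and of class $C^1$. Hence, in the sense of distributions,
\[
\Delta_\Omega w\ge-p(\phi_-)^{p-1}\Delta_\Omega\phi\ge pw .
\]
Since $s\le0$ and $\delta\le1$, we have $\delta^{-2}w\in L_1(\Omega)$. So \eqref{eq:eta} gives
\[
p\,(w,\eta_k)\le(w,\Delta_\Omega\eta_k)\to0\quad\text{as }k\to\infty,
\]
and $w=0$. In particular, the only solution of $\mathcal L\phi=0$ in $X$ is zero.

\emph{Step 3. } As an operator on $Y$, $A$ is compact. Indeed, by interior regularity it maps the unit ball to a set which is bounded in $W^2_p$ on each relatively compact subdomain, and
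\[
\nrm{\one_{\{\delta<\eps\}}Ag}{Y}\le\eps^2\nrm{Ag}{X}.
\]
We have $\mathcal LA=1+cA$. If $(1+cA)g=0$, then $Ag=0$ by Step~2, and thus $g=0$. By the Fredholm alternative, $1+cA$ is invertible on $Y$.

Let $0\le g\in C_0^\infty(\Omega)$. Then $\phi:=A(1+cA)^{-1}g\in X$ solves $\mathcal L\phi=g$, and it is real and non-negative by Step~2. Consequently, $0\le Gg\le\phi$ and $\nrm{Gg}{X}\lesssim\nrm{g}{Y}$. Density and Fatou's lemma extend this bound to all $g\ge0$. This is \eqref{eq:G}.
\end{proof}

\begin{lemma}\label{lem:test}
If \eqref{eq:G} holds, then $\sigma_p\ge-s$ and $\sigma_{p'}\ge s$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $\cN_{p,-s}(B)$ for $B=B(z,R)$ with $z\in\partial\D$, $|z|=1$ and $R$ small. The radial projection of $2B\cap\D$ is contained in $\Gamma:=\Omega\cap B(z,4R)$, and $\delta\le4R$ on $\Gamma$.

\emph{Case 1: $(s+2)p\ge2$. } Let $\phi:=G\one_\Gamma$. The kernel of $G$ is dominated by that of the whole sphere, so $\phi\le1/2$ for small $R$. Hence the function $x\mapsto\phi(x/|x|)$ has Laplacian $|x|^{-2}(\phi-1)\le-1/8$ in $2B\cap\D$. Comparison gives $R^2V_B(x)\le8\phi(x/|x|)$. By \eqref{eq:G},
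\[
\cN_{p,-s}(B)\lesssim R^{3-d-(s+2)p}[\phi]_{p,s}^p\lesssim R^{3-d-(s+2)p}\int_\Gamma\delta^{(s+2)p-2}\dd\omega\lesssim1 .
\]

\emph{Case 2: $(s+2)p<2$. } Now $-sp'-2>0$, so that $[1]_{p',-s}<\infty$. For $0\le g\in C_0^\infty(\Omega)$, inequality \eqref{eq:G} with $h=\delta^{-2}$ shows that $\delta^{-2}Gg\in L_1(\Omega)$. Testing $\mathcal LGg=g$ with $\eta_k$ we obtain $\int Gg=\int g$. This means that $G1=1$, and so $\one_\Omega\in\Wo(\Omega)\subset W^1_2(\Sp)$. Its gradient vanishes almost everywhere. Hence $\Omega$ has full measure and $\Wo(\Omega)=W^1_2(\Sp)$.

Thus $G$ is the resolvent on the whole sphere, and its kernel is $\gtrsim R^{3-d}$ on $\Gamma\times\Gamma$. Take the supremum in \eqref{eq:G} over $g$ and $h$ supported in $\Gamma$. With H\"older's inequality this gives
\[
\int_\Gamma\delta^{-2}\dd\omega\le[\one_\Gamma]_{p,s}[\one_\Gamma]_{p',-s}\lesssim R^{d-3}.
\]
Since $|\Gamma|\sim R^{d-1}$, Chebyshev's inequality shows that $\delta\gtrsim R$ on half of $\Gamma$. Therefore $[\one_\Gamma]_{p',-s}\gtrsim R^{-s+(d-3)/p'}$, and so $[\one_\Gamma]_{p,s}\lesssim R^{s+(d-3)/p}$. As $V_B\le1$, we conclude that
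\[
\cN_{p,-s}(B)\lesssim R^{3-d-sp}[\one_\Gamma]_{p,s}^p\lesssim1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), remaining implications]
Clearly (a) implies (b). Assume (b). By Lemma~\ref{lem:lift}(i), the kernel of $T$ consists of the harmonic functions for which $e^{-\beta t}U\in L_p(\R;X)$. Translations in $t$ act isometrically on this finite-dimensional space, and they tend weakly to zero at infinity. So the kernel is trivial. The same holds for $T'$, and (a) follows.

Assume (a). Let $\psi$ be a regularized distance to $\partial\D$ and put $q:=(\psi/\rho_\circ)^\eps$. Multiplication by $q$ is an isomorphism from $H^\gamma_{p,\Theta+\eps p,\theta}$ onto $H^\gamma_{p,\Theta,\theta}$. Moreover,
\[
|q\Delta(q^{-1}u)-\Delta u|\lesssim|\eps|\big(\rho^{-1}|\nabla u|+\rho^{-2}|u|\big),\qquad|\eps|\le1 .
\]
Hence $T$ remains an isomorphism when $s$ is replaced by $s+\eps$ and $|\eps|$ is small. Lemmas~\ref{lem:cross} and~\ref{lem:test}, applied for both signs of $\eps$, give $-\sigma_p<s<\sigma_{p'}$. This is $\Theta\in J_p(\D)$.

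Finally, suppose that $|\beta|=\mu_n$. Let $U_N:=\chi(t/N)e^{\beta t}\phi_n$ with $0\ne\chi\in C_0^\infty(\R)$. By \eqref{eq:phi},
\[
\nrm{e^{-\beta t}U_N}{L_p(\R;X)}\sim N^{1/p},\qquad\nrm{e^{-\beta t}PU_N}{L_p(\R;Y)}\lesssim N^{1/p-1}.
\]
By Lemma~\ref{lem:lift}(i) the corresponding functions on $\D$ lie in the domain of $T$. Letting $N\to\infty$ contradicts (a).
\end{proof}

\subsection{Lifting, asymptotics and Hardy's inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
For (ii), Lemma~\ref{lem:lift}(i) shows that $u\in H^{\gamma+2}_{p,\Theta-p,\theta-p}$. Choose a non-resonant $\theta_0$ and put $b:=(\theta-\theta_0)/p$. We apply part~(i) with $\theta_0$ to $\rho_\circ^bu$, whose Laplacian is
\[
\rho_\circ^b\big(f+2b\rho_\circ^{-2}\,x\cdot\nabla u+b(b+d-2)\rho_\circ^{-2}u\big).
\]
The norms of the last two terms of the bracket in $H^\gamma_{p,\Theta+p,\theta+p}$ are bounded by the norm of $u$ in $H^{\gamma+1}_{p,\Theta,\theta-p}$. This proves (ii).

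For $f\in C_0^\infty(\D)$ the solution $u_i$ corresponds to $-\cR_{\beta_i}F$, and (iii) can be read off from \eqref{eq:g}. The general case follows by density. Indeed, let $\beta_0<\pm\mu_n<\beta_1$. By \eqref{eq:phi}, the functional $(\cdot,h_n^\mp)$ is continuous on the intersection of the two data spaces: use $\beta_1$ on $\{|x|<1\}$ and $\beta_0$ on $\{|x|>1\}$.
\end{proof}

The theorem also tells us which cones admit any well-posed problem in this scale.

\begin{corollary}
The interval $J_p(\D)$ is non-empty if, and only if, Hardy's inequality
\[
\int_\D\rho^{-2}|w|^2\dd x\lesssim\int_\D|\nabla w|^2\dd x,\qquad w\in C_0^\infty(\D),
\]
holds. In this case $d-2+p\in J_p(\D)$.
\end{corollary}

\begin{proof}
If $J_p(\D)\ne\emptyset$, then $\sigma_p+\sigma_{p'}>0$. H\"older's inequality gives $\cN_{2,(\sigma+\sigma')/2}\le\cN_{p,\sigma}^{1/p}\cN_{p',\sigma'}^{1/p'}$, so $\sigma_2>0$. Thus Theorem~\ref{thm:main} applies with $p=2$ and $\Theta=\theta=d$. For real $w\in C_0^\infty(\D)$ it gives a solution of $-\Delta u=\rho^{-2}w$ with $\|\nabla u\|_{L_2}\lesssim\|w/\rho\|_{L_2}$. Hardy's inequality follows from $\|w/\rho\|_{L_2}^2=(\nabla u,\nabla w)$.

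Conversely, by the main result of~\cite{Seo} with the constant superharmonic function, Hardy's inequality implies $\|u\|_{q,0}\lesssim\|\rho^2\Delta u\|_{q,0}$ for all $u\in C_0^\infty(\D)$ and $1<q<\infty$. Take $q=p$ and $q=p'$. By Lemma~\ref{lem:lift}, $T$ is an isomorphism for $\Theta=\theta=d-2+p$. Now use Theorem~\ref{thm:main}(i).
\end{proof}

\section{Bounded domains with conical points}\label{sec:bounded}

Let $\Oo\subset\R^d$ be a bounded domain. Assume that near each of the distinct points $z_1,\dots,z_l\in\partial\Oo$ it coincides with $z_i+\D_i$, where $\D_i$ is an arbitrary cone of the form \eqref{eq:D}. We write $\mu_{i,n}$ and $h_{i,n}^\pm$ for the quantities that belong to $z_i+\D_i$, and $\beta_i:=d/2-\theta_i/p$. The gluing and index arguments below follow the classical scheme~\cite{Kon,KMR}.

\begin{theorem}\label{thm:bounded}
Let $1<p<\infty$, $\gamma,\Theta\in\R$ and $\theta\in\R^l$, and consider
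\[
\Delta\colon H^{\gamma+2}_{p,\Theta-p,\theta-p}(\Oo)\to H^\gamma_{p,\Theta+p,\theta+p}(\Oo).
\]
\begin{enumerate}
\item If this operator is Fredholm, then $\Theta\in J_p(\D_i)$ and $|\beta_i|\ne\mu_{i,n}$ for all $i$ and $n$.
\item Assume that $|\beta_i|\ne\mu_{i,n}$ for all $i$ and $n$, and that every point of $\partial\Oo\setminus\{z_1,\dots,z_l\}$ has a neighbourhood $\U$ with $\Theta\in J_p(\Oo,\U)$. Then the operator is Fredholm with index
\[
-\sum_{i=1}^l\sgn(\beta_i)\,\#\{n\in\N\colon\mu_{i,n}<|\beta_i|\}.
\]
It is an isomorphism if $|\beta_i|<\mu_{i,1}$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lift} we may take $\gamma=0$.

(i) There is an operator $\Pi$ of finite rank with $\|u\|\lesssim\|Tu\|+\|\Pi u\|$. Insert normalized dilates of a function in $C_0^\infty(z_i+\D_i)$ which concentrate at $z_i$. They tend weakly to zero, so the operator on $\D_i$ is bounded from below. The same argument applies to $T'$. The claim follows from Lemma~\ref{lem:lift}(iii) and Theorem~\ref{thm:main}.

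(ii) By compactness, every compact set $K$ that contains no vertex has a neighbourhood $\U$ with $\Theta\in J_p(\Oo,\U)$. In particular, $\Theta\in J_p(\D_i)$ for all $i$.

\emph{Step 1. } Choose smooth functions with $\chi_0+\dots+\chi_l=1$ on $\Oo$, where $\chi_0$ vanishes near the vertices and $\chi_1,\dots,\chi_l$ are radial cut-off functions with small supports around them. Let $\widetilde\chi_i$ be functions of the same kind which equal one near the support of $\chi_i$. Let $f\in C_0^\infty(\Oo)$. For $i\ge1$ solve $\Delta u_i=\chi_if$ on $z_i+\D_i$ by Theorem~\ref{thm:main}, and let $u_0\in\Wo(\Oo)$ solve $\Delta u_0=\chi_0f$.

If $v\in\Wo(\Oo)$ solves $-\Delta v=1$, then $\int|u_0|\le\int|\chi_0f|\,v$. Apply Proposition~\ref{prop:local} first to $v$, with $(p',-s)$, and then to $u_0$. We obtain $\|\one_Ku_0\|_{p,s}\lesssim\|\rho^2\chi_0f\|_{p,s}$ for each compact $K$ without vertices. Two applications of Lemma~\ref{lem:lift}(i) with nested cut-off functions give the same bound for $\widetilde\chi_0u_0$ in $H^2_{p,\Theta-p}(\Oo)$.

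So $Qf:=\sum_{i=0}^l\widetilde\chi_iu_i$ extends to a bounded operator into the domain of $T$, and
\[
TQf=f+\sum_{i=0}^l[\Delta,\widetilde\chi_i]u_i .
\]
The last sum is supported away from the vertices and is bounded in $H^1_{p,\Theta}(\Oo)$. This space embeds compactly into $L_{p,\Theta+p}(\Oo)$, by Rellich's theorem and the gain of one power of $\rho$. Hence $\ran T$ has finite codimension. The same is true of $T'$, and $T$ is Fredholm.

\emph{Step 2. } Let $|\beta_i|<\mu_{i,1}$ for all $i$. Let $f\in C_0^\infty(\Oo)$, and let $u\in\Wo(\Oo)$ solve $\Delta u=f$. Near $z_i$ the function $u$ is harmonic, and $u/|x-z_i|\in L_2$ because $\mu_{i,1}>0$. So its transform $U$ is square integrable near $t=-\infty$, and its coefficients there are multiples of $e^{\mu_{i,n}t}$. Thus $\|U(t)\|_{L_2}\lesssim e^{\mu_{i,1}t}$. By \eqref{eq:loc}, Proposition~\ref{prop:local} and Lemma~\ref{lem:lift}(i), $u$ lies in the domains of both $T$ and $T'$. Both ranges are therefore dense and closed, and $T$ is an isomorphism.

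\emph{Step 3. } Let $\beta\le\widetilde\beta$ componentwise, with both vectors non-resonant. Write $T\colon\mathcal X\to\mathcal Y$ and $\widetilde T\colon\widetilde{\mathcal X}\to\widetilde{\mathcal Y}$ for the two operators. Then $\widetilde{\mathcal X}\subset\mathcal X$, and $\widetilde{\mathcal Y}$ is dense in $\mathcal Y$. Theorem~\ref{thm:main}(iii), applied to $\chi_iu$, shows that
\[
\{u\in\mathcal X\colon\Delta u\in\widetilde{\mathcal Y}\}=\widetilde{\mathcal X}\oplus\mathcal W,
\]
where $\mathcal W$ has the basis $\{\widetilde\chi_ih_{i,n}^\pm\colon\beta_i<\pm\mu_{i,n}<\widetilde\beta_i\}$. The restriction $\Delta\colon\widetilde{\mathcal X}\oplus\mathcal W\to\widetilde{\mathcal Y}$ has the same kernel as $T$. By density, its range has the same codimension as $\ran T$. Hence $\ind T=\ind\widetilde T+\dim\mathcal W$. We compare both $\beta$ and $0$ with their componentwise maximum, and use Step~2. This gives the formula for the index.
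\end{proof}

On a polygon or a Lipschitz polyhedron, every boundary point other than a vertex has a neighbourhood congruent to one in some vertex cone, away from its vertex. So the conditions in the two parts of the theorem coincide, and Proposition~\ref{prop:examples} makes them explicit.

\begin{corollary}
Let $z_1,\dots,z_l$ be all the vertices of $\Oo$, and consider the operator of Theorem~\ref{thm:bounded}.
\begin{enumerate}
\item If $\Oo\subset\R^2$ is a polygon with interior angles $\kappa_i$, then it is Fredholm if, and only if, $1<\Theta<p+1$ and $|1-\theta_i/p|\notin\frac{\pi}{\kappa_i}\N$ for all $i$.
\item If $\Oo\subset\R^3$ is a Lipschitz polyhedron with largest dihedral angle $\kappa$, then it is Fredholm if, and only if,
\[
2<\Theta<p+2,\qquad\Big|\frac{\Theta-1}{p}-1\Big|<\frac\pi\kappa,\qquad\Big|\frac32-\frac{\theta_i}{p}\Big|\ne\mu_{i,n}\ \text{ for all }i,n .
\]
\end{enumerate}
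In both cases the index is given by Theorem~\ref{thm:bounded}(ii).
\end{corollary}

\phantomsection
\end{document}
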